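\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lin}{\Lambda_{\mathrm{in}}}
\newcommand{\Lout}{\Lambda_{\mathrm{out}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
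\numberwithin{equation}{section}

\title[Infinitely many negative eigenvalues of the NP operator]
{Characterizing the surfaces with infinitely many negative Neumann--Poincar\'e eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Neumann--Poincar\'e operator of a smooth bounded domain in $\R^3$ has finitely many negative eigenvalues if and only if the domain is convex and its boundary has no planar point. For Lipschitz domains, we show that the negative spectral subspace is infinite-dimensional if the domain is not convex, or if the boundary has contact of infinite order with a plane at a single point. This removes convexity from a theorem of Goffeng, Helsing, and Sundqvist and shrinks their flat face to a point. No finite order of contact suffices: for an integer $k\geq4$, the domain $\abs{x}^k+x_3<0$ has infinitely many negative eigenvalues exactly when $k$ is even.
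\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of the Neumann--Poincar\'e (NP) operator record how the energy of a single-layer potential is shared between a domain and its exterior~\cite{KPS,AKMP}. On a sphere they are all positive. Goffeng, Helsing, and Sundqvist~\cite{GHS} recently took up a question of Rozenblum, who asked whether the existence and the number of negative eigenvalues can be read off from the shape of a strictly convex body. In this paper we address the first alternative that arises when one tries to count them: \emph{for which domains in $\R^3$ is the number of negative eigenvalues finite?} We give a complete answer for smooth, that is $C^\infty$, boundaries.

Negative eigenvalues were found on oblate spheroids by Ahner~\cite{Ahner}, and infinitely many were found on tori in~\cite{Tori}; see also the concavity criterion of Ji and Kang~\cite{JK}. For smooth boundaries, Miyanishi and Rozenblum~\cite{MR} showed that the number is infinite if some principal curvature is negative, and finite if all principal curvatures are positive. (Our spheres have positive curvature.) Both statements come from the principal symbol, which is inconclusive on a convex surface whose Gaussian curvature has zeros. The refined Weyl law of Ji, Kawagoe, and Miyanishi~\cite{JKM} also assumes positive Gaussian curvature.

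The result closest to ours is~\cite[Theorem~1.1]{GHS}: a bounded convex domain whose boundary contains an open piece of a plane has an infinite-dimensional negative spectral subspace. In~\cite[Section~4]{GHS} it is also shown that a superellipsoid whose poles are flat to order greater than four has at least one negative eigenvalue.

\subsection{Setup of the spectral problem}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with boundary $\Gamma$, outward unit normal $n$, and exterior $\Omega^e=\R^3\setminus\overline\Omega$. Domains are connected. With the normalization of~\cite{GHS}, put
\[
 S\varphi(x)=-\frac1{4\pi}\int_\Gamma\frac{\varphi(x')}{\abs{x-x'}}\dd S_{x'},
 \qquad
 Kf(x)=\frac1{2\pi}\operatorname{p.v.}\!\int_\Gamma
 \frac{n_{x'}\cdot(x'-x)}{\abs{x-x'}^3}f(x')\dd S_{x'}.
\]
The NP operator is the $L^2$-adjoint $K^*$. It is bounded and self-adjoint on $H^{-1/2}(\Gamma)$ with the inner product $(\varphi,\psi)_*=\ip{\varphi,-S\psi}$. We denote the dimension of its negative spectral subspace by $N_-(K^*)$. When $\Gamma$ is $C^{1,\alpha}$, the operator is compact and $N_-(K^*)$ counts negative eigenvalues with multiplicity.

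We write $x=(y,z)\in\R^2\times\R$ and $H_\pm=\set{\pm z>0}$. The ball and the planar disk of radius $r$ about the origin are $B_r$ and $D_r$, and $\abs D=(-\Delta_y)^{1/2}$.

\subsection{Main results}

Our first result needs neither convexity nor a face.

\begin{theorem}\label{thm:lip}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain.
\begin{enumerate}
\item[(i)] If $\Omega$ is not convex, then $N_-(K^*)=\infty$.
\item[(ii)] Suppose that there are a point $x_0\in\Gamma$, a plane $\Pi$, and an integer $d\geq0$ such that $\dist(x,\Pi)=o(\abs{x-x_0}^{2d+4})$ as $x\to x_0$ in $\Gamma$. Then
\[
 N_-(K^*)\geq\frac{(d+1)(d+2)}2 .
\]
In particular, $N_-(K^*)=\infty$ if $\Gamma$ has contact of infinite order with a plane at one point.
\end{enumerate}
\end{theorem}

Part (i) was known for smooth boundaries~\cite{MR}. The survey~\cite[Section~5]{AKMP} conjectures that the results of~\cite{MR} persist on $C^{1,1}$ surfaces. Part (i) confirms this for the statement on nonconvex domains, with less regularity. The finiteness statement, on the other hand, does not persist: Example~\ref{ex:C11} is a $C^{1,1}$ surface with curvatures between two positive constants and infinitely many negative eigenvalues.

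A point of a smooth surface is \emph{planar} if both principal curvatures vanish there. Our second result is the characterization announced above.

\begin{theorem}\label{thm:smooth}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. Then $K^*$ has finitely many negative eigenvalues if and only if $\Omega$ is convex and $\Gamma$ has no planar point.
\end{theorem}

Thus, on smooth convex surfaces, finiteness is equivalent to positive mean curvature. Strict convexity is not necessary, since $\Gamma$ may contain pieces of cylinders and cones. Nor is it sufficient: the superellipsoids $\abs y^k+\abs z^k=1$ with even $k\geq4$ have infinitely many negative eigenvalues.

One might now expect that contact of some large finite order forces $N_-(K^*)=\infty$ on every boundary. Our third result shows that this is false.

\begin{theorem}\label{thm:parity}
For an integer $k\geq4$, let $\Omega_k=\set{x\in\R^3:\abs x^k+z<0}$. The NP operator of $\Omega_k$ has infinitely many negative eigenvalues if and only if $k$ is even.
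\end{theorem}

The boundary of $\Omega_k$ is strictly convex and of class $C^{k-1,1}$, and it has contact of order $k$ with $\set{z=0}$ at the origin. Hence the infinite order in the last assertion of Theorem~\ref{thm:lip} cannot be replaced by any finite order, and Theorem~\ref{thm:smooth} fails in every class $C^m$ with $2\leq m<\infty$.

We do not determine $N_-(K^*)$ when it is finite. The question in~\cite{GHS} about the asymptotics of the negative eigenvalues also remains open; Remark~\ref{rem:decay} gives an upper bound.

\subsection{Contents of the paper}

Section~\ref{sec:test} bounds the NP form from above by an expression that is affine in the indicator function of $\Omega$.

Section~\ref{sec:flat} applies this bound at a flat point of a convex domain, with multipoles as test functions.

Section~\ref{sec:nonconvex} completes the proof of Theorem~\ref{thm:lip} by a blow-up argument at a point where a paraboloid touches $\Gamma$ from inside.

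Section~\ref{sec:normal} reduces the NP form to a degenerate elliptic differential operator and proves Theorem~\ref{thm:smooth}.

Section~\ref{sec:odd} proves Theorem~\ref{thm:parity} by means of a weighted inequality for $\abs D$.

\section{A dual form of the energy test}\label{sec:test}

For a Hermitian form $b$ we write $b[v]=b(v,v)$. Its \emph{index} $\ind b$ is the supremum of the dimensions of the subspaces on which $b$ is negative definite.

Let $E_{\mathrm{in}}(f)$ and $E_{\mathrm{out}}(f)$ be the Dirichlet energies of the harmonic extensions of $f\in H^{1/2}(\Gamma)$ to $\Omega$ and $\Omega^e$, the latter decaying at infinity. These extensions minimize the energy. Put $Q[f]=E_{\mathrm{out}}(f)-E_{\mathrm{in}}(f)$. The map $S\colon H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$ is an isomorphism and $(K^*\varphi,\varphi)_*=Q[S\varphi]$; see~\cite{KPS} and~\cite[Section~2]{GHS}. This gives the classical energy test
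\begin{equation}\label{eq:test}
 N_-(K^*)=\ind Q .
\end{equation}

Let $\dot H^1(\R^3)$ be the completion of $C_c^\infty(\R^3)$ in the Dirichlet norm. We call a pair $(U,J)\in\dot H^1(\R^3)\times L^2(\R^3;\mathbb C^3)$ \emph{admissible} if $U$ is harmonic in $H_+$, $\dv J=0$ in $\Omega$, and $J=\nabla u$ in $H_-$, where $u(y,z)=U(y,-z)$. On the vector space of admissible pairs define
\[
 \mathcal B[U,J]=\int_{\R^3}(\one_\Omega-\one_{H_-})\,\mathsf e\dd x,
 \qquad
 \mathsf e=\abs J^2-2\re(J\cdot\nabla\overline U)-\abs{\nabla U}^2 .
\]

\begin{lemma}\label{lem:dual}
For every admissible pair, $Q[U|_\Gamma]\leq\mathcal B[U,J]$. Consequently $N_-(K^*)\geq\ind\mathcal B$.
\end{lemma}

\begin{proof}
Let $f=U|_\Gamma$, and let $u_{\mathrm{in}}$ be its harmonic extension to $\Omega$. Since $U-u_{\mathrm{in}}\in H_0^1(\Omega)$ and $J$ is divergence-free there,
\[
 \int_\Omega\bigl(2\re(J\cdot\nabla\overline U)-\abs J^2\bigr)
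 =\int_\Omega\bigl(2\re(J\cdot\nabla\overline{u_{\mathrm{in}}})-\abs J^2\bigr)
 \leq E_{\mathrm{in}}(f).
\]
Also $E_{\mathrm{out}}(f)\leq\int_{\Omega^e}\abs{\nabla U}^2$. Hence $Q[f]\leq\int_{\R^3}\abs{\nabla U}^2+\int_\Omega\mathsf e$. In $H_-$ the function $u$ is harmonic and has the same trace as $U$. Therefore
\[
 \int_{\R^3}\abs{\nabla U}^2+\int_{H_-}\mathsf e
 =\int_{H_+}\abs{\nabla U}^2-\int_{H_-}\abs{\nabla u}^2=0 .
\]
Subtraction gives the inequality. On a subspace where $\mathcal B$ is negative definite, the map $(U,J)\mapsto U|_\Gamma$ must then be injective, and~\eqref{eq:test} applies.
\end{proof}

To obtain an infinite index we use test functions on widely separated scales.

\begin{lemma}\label{lem:orth}
Let $b$ be a Hermitian form, and let $b[v_j]<0$ for $j\geq1$. If $b(v_i,v_j)=o(\abs{b[v_j]}^{1/2})$ as $j\to\infty$ for each fixed $i$, then $\ind b=\infty$.
\end{lemma}

\begin{proof}
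Normalize so that $b[v_j]=-1$, and pass to a subsequence with $\abs{b(v_i,v_j)}\leq4^{-j}$ for $i<j$. All Gram matrices are then strictly diagonally dominant, hence negative definite.
\end{proof}

\section{Convex domains with a flat point}\label{sec:flat}

In this section $\Omega$ is convex, $0\in\Gamma$, and the tangent cone of $\Omega$ at $0$ is $H_-$. Thus $\Omega\subset H_-$, and there are $\rho,\ell>0$ and a convex function $h\colon D_\rho\to[0,\ell)$ with $h(0)=0$ such that $\Omega$ is given by $z<-h(y)$ in $D_\rho\times[-2\ell,0]$. Put $G=H_-\setminus\overline\Omega$. For $f\in C_c^\infty(D_\rho)$, let $u_f=e^{z\abs D}f$ be the harmonic extension of $f$ to $H_-$. It is the convolution of $f$ with the Poisson kernel $\mathsf P(y,z)=-z/(2\pi\abs x^3)$.

The next lemma is a quantitative version of the half-space comparison in~\cite[Section~3]{GHS}.

\begin{lemma}\label{lem:flat}
On $C_c^\infty(D_\rho)$ define
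\[
 b[f]=3\int h\abs{\nabla f}^2\dd y-\frac12\int_G\abs{\nabla u_f}^2\dd x .
\]
Then $N_-(K^*)\geq\ind b$. In particular, $N_-(K^*)=\infty$ if there are nonzero $f_j$, with supports shrinking to the origin, such that $c_j=\norm{\nabla u_{f_j}}_{L^2(G)}$ satisfies
\begin{equation}\label{eq:seq}
 7\int h\abs{\nabla f_j}^2\dd y\leq c_j^2,
 \qquad
 c_j^{-1}\nabla u_{f_j}\to0\quad\text{pointwise in }H_- .
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth $\zeta$ equal to $1$ on $[-\ell,0]$ and to $0$ on $(-\infty,-2\ell]$. Put $(U,J)=(f(y)\zeta(z),\nabla u_f)$ in $H_-$ and $(U,J)=(u_f(y,-z),0)$ in $H_+$. This pair is admissible. In $G$, the function $U$ equals $f(y)$ for $-h(y)<z<0$ and vanishes elsewhere. Hence
\[
 \mathcal B[U,J]
 =\int_G\bigl(\abs{\nabla U}^2+2\re(\nabla u_f\cdot\nabla\overline U)-\abs{\nabla u_f}^2\bigr)\dd x
 \leq b[f],
\]
and Lemma~\ref{lem:dual} gives the first claim. Under~\eqref{eq:seq} we have $b[f_j/c_j]\leq-1/14$. The sequences $c_j^{-1}\sqrt h\,\nabla f_j$ and $c_j^{-1}\nabla u_{f_j}$ are bounded in $L^2(D_\rho)$ and $L^2(G)$ and tend to zero almost everywhere, so they are weakly null. Lemma~\ref{lem:orth} applies.
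\end{proof}

Fix $\psi\in C_c^\infty(D_1)$ with integral one, and put $\psi_\varepsilon(y)=\varepsilon^{-2}\psi(y/\varepsilon)$.

\begin{proposition}\label{prop:count}
If $h(y)=o(\abs y^{2d+4})$, then $N_-(K^*)\geq(d+1)(d+2)/2$.
\end{proposition}

\begin{proof}
For a polynomial $P$ of degree at most $d$ in two variables, put $f_\varepsilon=P(\partial_y)\psi_\varepsilon$. Then $\norm{\nabla f_\varepsilon}_{L^2}^2=O(\varepsilon^{-2d-4})$, so $\int h\abs{\nabla f_\varepsilon}^2\to0$ as $\varepsilon\to0$. On a fixed ball $B\Subset G$,
\[
 \int_B\abs{\nabla u_{f_\varepsilon}}^2\dd x\to\int_B\abs{\nabla P(\partial_y)\mathsf P}^2\dd x .
\]
If this limit is zero, analyticity and decay give $P(\partial_y)\mathsf P=0$ in $H_-$, and Fourier transformation gives $P=0$. Both convergences are uniform for $P$ in bounded sets. For small $\varepsilon$, the form $P\mapsto b[f_\varepsilon]$ is therefore negative definite on a space of dimension $(d+1)(d+2)/2$.
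\end{proof}

When the order of contact is exactly $2d+4$, the energy of a multipole of order $d$ in $G$ diverges logarithmically. This produces infinitely many negative directions.

\begin{proposition}\label{prop:planar}
If $h$ is smooth near $0$ and $D^2h(0)=0$, then $N_-(K^*)=\infty$.
\end{proposition}

\begin{proof}
If $h$ vanishes to infinite order, use Proposition~\ref{prop:count}. Otherwise its first nonzero homogeneous Taylor polynomial is nonnegative, so its degree is an even number $2d+4\geq4$. For $f_\varepsilon=\partial_1^d\psi_\varepsilon$, the integrals $\int h\abs{\nabla f_\varepsilon}^2$ stay bounded, and $\nabla u_{f_\varepsilon}\to\nabla\partial_1^d\mathsf P$ pointwise in $H_-$.

The function $\partial_z\partial_1^d\mathsf P$ is real analytic off the origin and homogeneous of degree $-d-3$. On $z=0$ it equals $-(2\pi)^{-1}\partial_1^d\abs y^{-3}\not\equiv0$. Hence there is a truncated open sector $\Sigma\subset\R^2$ with vertex $0$ such that
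\[
 h(y)\geq c\abs y^{2d+4},
 \qquad
 \abs{\partial_z\partial_1^d\mathsf P(y,z)}\geq c\abs y^{-d-3}
 \qquad(y\in\Sigma,\ -h(y)<z<0).
\]
Thus $\int_G\abs{\nabla\partial_1^d\mathsf P}^2\geq c^3\int_\Sigma\abs y^{-2}\dd y=\infty$. By Fatou's lemma, $\norm{\nabla u_{f_\varepsilon}}_{L^2(G)}\to\infty$, and~\eqref{eq:seq} holds along a sequence $\varepsilon_j\to0$.
\end{proof}

\begin{example}\label{ex:C11}
For $\eta>0$, join two half-ellipsoids to form
\[
 \Omega=\set{(y_1)_+^2+\eta\abs y^2+(z+1)^2<1}.
\]
The boundary is $C^{1,1}$, and off the seam $y_1=0$ its principal curvatures lie between two positive constants. We claim that $N_-(K^*)=\infty$ for small $\eta$.

Here $h_2\leq h\leq h_2+O(\abs y^4)$ with $2h_2=(y_1)_+^2+\eta\abs y^2$. Fix a nonzero $f\geq0$ in $C_c^\infty(\set{y_1<0})$, and put $f_\varepsilon(y)=\varepsilon^{-1}f(y/\varepsilon)$. Rescaling $y$ by $\varepsilon$ and $z$ by $\varepsilon^2$, and using Fatou's lemma, we get
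\[
 \int h\abs{\nabla f_\varepsilon}^2\to\frac\eta2\int\abs y^2\abs{\nabla f}^2,
 \qquad
 \liminf_{\varepsilon\to0}\int_G\abs{\nabla u_{f_\varepsilon}}^2
 \geq\frac12\int(y_1)_+^2(\abs Df)^2 .
\]
The last integral does not depend on $\eta$, and it is positive because $\abs Df<0$ off the support of $f$. Since $\norm{f_\varepsilon}_{L^1}\to0$, we also have $\nabla u_{f_\varepsilon}\to0$ pointwise. Thus~\eqref{eq:seq} holds when $\eta$ is small.
\end{example}

\section{Nonconvex domains}\label{sec:nonconvex}

We start with a standard description of nonconvexity by a touching paraboloid.

\begin{lemma}\label{lem:touch}
Let $\Omega$ be a nonconvex bounded Lipschitz domain. After a rigid motion, there are $r_0>0$ and a quadratic form $p$ on $\R^2$ with a positive eigenvalue such that
\begin{equation}\label{eq:touch}
 0\in\Gamma,\qquad \mathcal P\cap B_{r_0}\subset\Omega,
 \qquad\text{where }\mathcal P=\set{z<p(y)} .
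\end{equation}
\end{lemma}

\begin{proof}
A closed, connected, locally convex set is convex~\cite{Tietze}. Hence in some boundary chart $\Omega$ is given by $z<g(y)$, with $g$ Lipschitz on a disk and not concave. Choose the planar coordinates and an affine function $l$ so that $g-l$ vanishes at the ends of a segment in $\set{y_1=0}$ and is negative somewhere on it. Choose first $\varepsilon>0$ small, then a thin rectangle around the segment, and then $C$ large. The minimum of $g-l-\varepsilon y_2^2+Cy_1^2$ over the rectangle is then attained in its interior.

So $\Gamma$ is touched from inside by a smooth surface with a negative normal curvature. Over its tangent plane, this surface is $z=p_0(y)+O(\abs y^3)$, where the quadratic form $p_0$ has a positive eigenvalue. Take $p=p_0-\eta\abs y^2$ with $\eta>0$ small.
\end{proof}

\subsection{Flatness at a touching point}

A Lipschitz boundary satisfying~\eqref{eq:touch} could stay far from a plane on all scales. We rule this out when $N_-(K^*)$ is finite. The proof adapts the ground-state substitution familiar from Kato's trace inequality in a half-space.

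\begin{proposition}\label{prop:dini}
Assume~\eqref{eq:touch} and $N_-(K^*)<\infty$. Then
\begin{equation}\label{eq:dini}
 \int_{\Omega\cap H_+}\abs x^{-3}\dd x<\infty .
\end{equation}
Moreover, for each $\varepsilon\in(0,1)$ we have $\Omega\cap B_r\subset\set{z<\varepsilon r}$ for all sufficiently small $r$.
\end{proposition}

\begin{proof}
Identify $\R^3\setminus\set0$ with the cylinder $\mathcal C=\R\times\mathbb S^2$ through $t=\log\abs x$. The volume element of $\mathcal C$ is $\abs x^{-3}\dd x$. Let $\vartheta$ be the angle from the positive $z$-axis. The Legendre function $v(\vartheta)=P_{-1/2}(\cos\vartheta)$ is smooth away from the south pole, with $v(0)=1$ and $(v'\sin\vartheta)'=\frac14v\sin\vartheta$. In particular, $v\geq1$ and $v'\geq0$. On $[0,\pi/2]$ the function $\beta=v'/v$ satisfies
\[
 \beta'+\beta\cot\vartheta=\tfrac14-\beta^2,\qquad\beta(0)=0 .
\]
Thus $\beta'\leq1/4$, and $0\leq\beta\leq\pi/8<1/2$. Extend $\beta$ by $\beta(\pi-\vartheta)=\beta(\vartheta)$. The vector field $X=\beta\partial_\vartheta$ is Lipschitz on $\mathcal C$, and $\dv_{\mathcal C}X=\pm(\frac14-\beta^2)$ in $H_\pm$.

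For a real $U\in\dot H^1(\R^3)$, Hardy's inequality shows that $V=\abs x^{1/2}U$ belongs to $H^1(\mathcal C)$. The density of $\abs{\nabla U}^2\dd x$ on $\mathcal C$ is $\mathsf d=\abs{\nabla_{\mathcal C}V}^2+\frac14V^2-V\partial_tV$. The function $\mathsf n=\dv_{\mathcal C}(V^2(X+\frac12\partial_t))$ has integral zero, and expansion gives
\begin{align}
 \mathsf n+\mathsf d&=\abs{\nabla_{\mathcal C}V+VX}^2+(\tfrac12-2\beta^2)V^2\one_{H_+},
 \label{eq:plus}\\
 \mathsf n-\mathsf d&=-\abs{\nabla_{\mathcal C}V-VX}^2-(\tfrac12-2\beta^2)V^2\one_{H_-}+2V\partial_tV .
 \label{eq:minus}
\end{align}

Let $t_0<t_1$ be large negative integers. Take a smooth $\chi(t)$ with $0\leq\chi\leq1$ and $\abs{\chi'}\leq2$, equal to $1$ on $[t_0,t_1]$ and supported in $[t_0-1,t_1+1]$. By~\eqref{eq:touch}, we have $\vartheta\leq\pi/2+Ce^t$ in $\Omega^e$ near the origin. Define $U=\abs x^{-1/2}\chi v$ in $\Omega^e$, let $f$ be its trace, and extend $U$ harmonically to $\Omega$. With integrals taken on $\mathcal C$,
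\[
 -Q[f]\geq\int_\Omega\mathsf d-\int_{\Omega^e}\mathsf d
 =\int_\Omega(\mathsf n+\mathsf d)+\int_{\Omega^e}(\mathsf n-\mathsf d).
\]
In $\Omega^e\cap H_+$, the right side of~\eqref{eq:minus} equals $(2\chi\chi'-\chi'^2)v^2$. In $\Omega^e\cap H_-$ it is bounded and supported where $0\leq\vartheta-\pi/2\leq Ce^t$. The last integral is therefore bounded independently of $t_0$ and $t_1$. Since $\beta\leq\pi/8$, formula~\eqref{eq:plus} gives
\[
 -Q[f]\geq c\int_{\Omega\cap H_+}\bigl(\abs{\nabla_{\mathcal C}V}^2+V^2\bigr)-C .
\]
Consider a slab $L=H_+\cap\set{l<t<l+1}$, with $l$ an integer and $t_0\leq l<t_1$. The function $w=(1-\abs V)_+$ vanishes on $L\cap\Omega^e$. This set has measure bounded below, by the exterior cone condition and~\eqref{eq:touch}. Poincar\'e's inequality gives $\int_Lw^2\leq C\int_{L\cap\Omega}\abs{\nabla_{\mathcal C}V}^2$. Using $1\leq2w^2+2V^2$ and summing over the slabs, we obtain
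\begin{equation}\label{eq:dinibound}
 -Q[f]\geq c\int_{\Omega\cap H_+\cap\set{e^{t_0}<\abs x<e^{t_1}}}\abs x^{-3}\dd x-C .
\end{equation}

Suppose that~\eqref{eq:dini} fails. Then~\eqref{eq:dinibound} provides data $f_j$ with $Q[f_j]\leq-1$, each vanishing near $0$. They have smooth extensions $U_j$ supported in $B_{\delta_j}$, where $\delta_j\to0$ and $\abs{\nabla U_j}\leq C\abs x^{-3/2}$. Let $u_i$ be the harmonic extension of $f_i$ to both sides of $\Gamma$. It is bounded and has zero trace near $0$, so Caccioppoli's inequality gives $\int_{B_r}\abs{\nabla u_i}^2\leq C_ir$ for small $r$. Summation over dyadic shells yields
\[
 \abs{Q(f_i,f_j)}\leq\int_{\R^3}\abs{\nabla u_i}\abs{\nabla U_j}\dd x\leq C_i'\delta_j^{1/2}.
\]
Lemma~\ref{lem:orth} now contradicts $N_-(K^*)<\infty$. This proves~\eqref{eq:dini}.

Finally, if $x\in\Omega\cap B_r$ has $z\geq\varepsilon r$, then the ball of radius $\varepsilon r$ about $x$ lies in $H_+\cap B_{2r}$. Since $\Omega$ is Lipschitz, this ball meets $\Omega$ in a set of volume at least $c\varepsilon^3r^3$. By~\eqref{eq:dini}, this is impossible for small $r$.
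\end{proof}

\subsection{The blow-up}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Suppose that $\Omega$ is not convex and that $N_-(K^*)<\infty$. Arrange~\eqref{eq:touch}, and put
\[
 \mathcal G=(\Omega\setminus\mathcal P)\cap B_{r_0},
 \qquad m(r)=\abs{\mathcal G\cap B_r}+r^4 .
\]

\emph{Choice of scales.} We use the device known in function theory as P\'olya peaks. The quotient $m(r)/(r^{5/2}+jr^5)$ tends to zero at $0$ and at $\infty$; let $r_j$ be a maximum point. The quotient is at least $\frac12j^{-3/5}$ at $r=j^{-2/5}$, and at most $C_\varepsilon/j$ for $r\geq\varepsilon$. Hence $r_j\to0$. By maximality,
\[
 m(Rr_j)\leq m(r_j)\max(R^{5/2},R^5)\qquad(R>0).
\]
Pass to a subsequence along which $r_j^4/m(r_j)\to\gamma\in[0,1]$ and the measures $\mu_j(A)=\abs{\mathcal G\cap r_jA}/m(r_j)$ converge to a measure $\mu\geq0$. By the growth bound, the convergence holds against Schwartz functions, and
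\begin{equation}\label{eq:mu}
 \mu(B_R)\leq\max(R^{5/2},R^5),\qquad\mu(\overline{B_1})+\gamma\geq1 .
\end{equation}
By Proposition~\ref{prop:dini}, $\mu$ is supported in the plane $z=0$. Define the signed measure $\omega=\mu+\gamma p(y)\dd y$ on this plane. In $B_{r_0}$ we have $\one_\Omega-\one_{H_-}=\one_{\mathcal G}+(\one_{\mathcal P}-\one_{H_-})$. For every Schwartz function $\phi$ on $\R^3$, it follows that
\begin{equation}\label{eq:limit}
 \frac1{m(r_j)}\int(\one_\Omega-\one_{H_-})\phi(x/r_j)\dd x\to\int\phi(y,0)\dd\omega(y).
\end{equation}
The same decomposition gives
\begin{equation}\label{eq:mass}
 \int\abs{\one_\Omega-\one_{H_-}}(1+\abs x/r_j)^{-10}\dd x\leq Cm(r_j).
\end{equation}

\emph{The limiting form.} Let $\hat f\in C_c^\infty(\R^2\setminus\set0)$. Take a smooth $\zeta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put
\[
 U=\zeta(-z)e^{-z\abs D}f,\qquad
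 \Psi=\zeta(z)\abs D^{-1}e^{z\abs D}f,\qquad
 J=(\nabla_y\partial_z\Psi,-\Delta_y\Psi).
\]
These are Schwartz functions on $\R^3$, and $\dv J=0$ everywhere. The pairs $v_j=(r_jU(\cdot/r_j),J(\cdot/r_j))$ are admissible. The density of $(U,J)$ satisfies
\[
 \mathsf e(y,0)=-2\varrho_f(y),\qquad
 \varrho_f=\abs{\nabla f}^2-\abs[\big]{\abs Df}^2 .
\]
By~\eqref{eq:limit}, $\mathcal B[v_j]/m(r_j)\to-2\int\varrho_f\dd\omega$. By~\eqref{eq:mass}, $\mathcal B(v_i,v_j)=O(m(r_j))$ for fixed $i$. Since $m(r_j)\to0$, Lemmas~\ref{lem:dual} and~\ref{lem:orth} force
\begin{equation}\label{eq:rho}
 \int\varrho_f\dd\omega\leq0 .
\end{equation}

\emph{Concavity of the limit.} Let $\theta,\tau$ be an orthonormal basis of $\R^2$. Take $f=a(y)e^{\ii\lambda\theta\cdot y}$, with $a$ real, $\hat a\in C_c^\infty$, and $\lambda\to\infty$. In the Schwartz topology,
\[
 e^{-\ii\lambda\theta\cdot y}\abs Df
 =\lambda a-\ii\partial_\theta a-\frac1{2\lambda}\partial_\tau^2a+O(\lambda^{-2}),
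 \qquad\text{so}\qquad
 \varrho_f\to\tfrac12\partial_\tau^2(a^2).
\]
By~\eqref{eq:rho} and density, $\int\partial_\tau^2(a^2)\dd\omega\leq0$ for all real Schwartz functions $a$ and all $\tau$. Thus $\omega*g$ is concave for every centered Gaussian $g$ of integral one.

We have $\omega*g\geq\gamma p-C_g$, and $p$ has a positive eigenvalue. A concave function lies below an affine one, so $\gamma=0$. Then $\mu*g$ is concave and nonnegative on $\R^2$, hence constant. Letting $g$ concentrate, we find that $\mu$ is a multiple of planar Lebesgue measure. The first bound in~\eqref{eq:mu}, as $R\to0$, gives $\mu=0$, which contradicts the second. This proves (i).

In (ii) we may now assume that $\Omega$ is convex. The boundary of its tangent cone at $x_0$ lies in $\Pi$, so the cone is a half-space. After a rigid motion, Proposition~\ref{prop:count} applies.
\end{proof}

\section{A normal form and finiteness of the negative spectrum}\label{sec:normal}

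In this section $\Gamma$ is smooth. Let $\II$ be its second fundamental form, with eigenvalues $\kappa_1\geq\kappa_2$, and put
\[
 T=(\kappa_1+\kappa_2)I-\II,\qquad\Box=\dv_\Gamma(T\nabla_\Gamma).
\]
This is the operator of Cheng and Yau~\cite{CY}. Let $\Lin$ and $\Lout$ be the Dirichlet-to-Neumann operators, whose quadratic forms are $E_{\mathrm{in}}$ and $E_{\mathrm{out}}$. They are classical pseudodifferential operators of order one. Put
\[
 M=\Lout-\Lin,\qquad\Lambda=\tfrac12(\Lin+\Lout)=\tfrac12(-S)^{-1}.
\]
Then $Q[f]=\ip{Mf,f}$, and $\Lambda$ is elliptic, positive, and invertible.

\subsection{The normal form}

The principal symbol of the NP operator is given in~\cite{MR}, and the subprincipal symbol of its symmetrization vanishes~\cite{JKM}. We need one more term, but only where the principal symbol is zero.

\begin{proposition}\label{prop:normal}
We have
\[
 \Lambda M\Lambda=-\Box+\mathcal V,
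\]
where $\mathcal V$ is a classical pseudodifferential operator of order zero. Write $\Gamma$ as $z=-h(y)$ over its tangent plane at $x_0$, with $\Omega$ below. If $\tau$ is a unit vector in the kernel of $\II(x_0)$ and $\xi\perp\tau$ is nonzero, then the principal symbol of $\mathcal V$ satisfies
\begin{equation}\label{eq:V}
 \sigma_{\mathcal V}(x_0,\xi)=-\tfrac14\partial_\tau^4h(0).
\end{equation}
\end{proposition}

\begin{proof}
Put $w=(1+\abs{\nabla h}^2)^{1/2}$. In the coordinates $y$ and $s=z+h(y)$, the Laplacian is $w^2\partial_s^2+(2\nabla h\cdot\nabla+\Delta h)\partial_s+\Delta_y$. The usual factorization of this operator (see~\cite{LU}) gives, locally and modulo smoothing operators,
\[
 \Lin=w^{-1}(w^2A_++\nabla h\cdot\nabla),\qquad
 \Lout=-w^{-1}(w^2A_-+\nabla h\cdot\nabla).
\]
Here $A_\pm$ are the classical operators of order one that solve
\begin{equation}\label{eq:riccati}
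 w^2A^2+(2\nabla h\cdot\nabla+\Delta h)A+\Delta_y=0
\end{equation}
and have principal symbols $w^{-2}(-\ii\nabla h\cdot\xi\pm\varkappa)$, where $\varkappa=(w^2\abs\xi^2-(\nabla h\cdot\xi)^2)^{1/2}$. The lower-order terms are determined uniquely and recursively by~\eqref{eq:riccati}, each step requiring division by $\pm2\varkappa$.

\emph{Structure of the symbol.} Give $\partial^\alpha h$ the weight $\abs\alpha-1$ for $\abs\alpha\geq2$. By induction, the term of order $1-j$ in the symbol of $A_\pm$ is a polynomial of weight $j$ in these derivatives, whose coefficients are universal smooth functions of $\nabla h$ and $\xi\neq0$. The composition formula preserves this structure. The second-order and first-order coefficients of $\Box$ have weights $1$ and $2$. Hence the term $v_j$ of order $3-j$ in the symbol of $\mathcal V\coloneqq\Lambda M\Lambda+\Box$ is such a polynomial of weight $j$.

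Replacing $h$ by $-h$ turns $A_\pm$ into $-A_\mp$. It therefore interchanges $\Lin$ and $\Lout$, and it changes the sign of $\Box$. So $\mathcal V$ is odd in $h$. At $y=0$, where $\nabla h=0$, we conclude that $v_0=0$, that $v_1$ and $v_2$ are linear in $h$, and that $v_3$ is a linear function of $D^4h$ plus a cubic form in $D^2h$.

\emph{The linear part.} Linearizing~\eqref{eq:riccati} at $h=0$, with $A_+=\abs D+A_1$, gives
\[
 \abs DA_1+A_1\abs D+[\Delta_y,h]\abs D=0 .
\]
Its solution, unique as a formal symbol, is $A_1=[\abs D,h]\abs D$. The linear part of $\Lin$ is thus $\abs Dh\abs D+\dv(h\nabla)$, in agreement with the expansion of Craig and Sulem~\cite{CS}. The linear part of $\mathcal V$ is
\[
 -2\abs D\bigl(\abs Dh\abs D+\dv(h\nabla)\bigr)\abs D
 +\dv\bigl(((\Delta h)I-D^2h)\nabla\bigr).
\]
For $h=e^{\ii\theta\cdot y}$ and $\eta=\xi+\theta$, its symbol is $h$ times
\[
 -2\abs\xi\abs\eta(\abs\xi\abs\eta-\xi\cdot\eta)+\abs\xi^2\abs\eta^2-(\xi\cdot\eta)^2
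 =-(\abs\xi\abs\eta-\xi\cdot\eta)^2 .
\]
As $\abs\xi\to\infty$, this is $-\frac14(\tau\cdot\theta)^4+O(\abs\xi^{-1})$, where $\tau$ is a unit vector orthogonal to $\xi$. Hence $v_1=v_2=0$ at $y=0$, and the linear part of $v_3$ is $-\frac14\partial_\tau^4h$. Since $x_0$ is arbitrary, the principal symbols of orders $3$, $2$, and $1$ vanish in turn on all of $\Gamma$. So $\mathcal V$ has order zero.

\emph{The cubic part.} It remains to show that the cubic form vanishes when $D^2h(0)=\operatorname{diag}(\kappa,0)$ and $\xi=(1,0)$. We may compute it with $h=\kappa y_1^2/2$. All symbols are then independent of $y_2$, so restriction to $\set{\xi_2=0,\ \xi_1>0}$ commutes with composition. On this set, direct substitution shows that the solutions of~\eqref{eq:riccati} are
\[
 A_\pm=(\pm\ii-\partial_1h)^{-1}\partial_1 .
\]
Both $\Lin$ and $\Lout$ therefore have the full symbol $\xi_1/w$ there, and that of $M$ is zero. The same is true of $\Box$, which is a function times $\partial_2^2$. Thus $v_3=0$, and~\eqref{eq:V} follows.
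\end{proof}

\subsection{Proof of the characterization}

We use microlocal defect measures~\cite{Gerard}. If $g_j$ is an orthonormal sequence in $L^2(\Gamma)$, then there are a subsequence and a probability measure $\mu$ on the unit cosphere bundle such that $\ip{Ag_j,g_j}\to\int\sigma_A\dd\mu$ for every classical operator $A$ of order zero.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Necessity follows from Theorem~\ref{thm:lip}(i) and Proposition~\ref{prop:planar}. Conversely, let $\Omega$ be convex without planar points, so that $\kappa_1>0$ and $\kappa_2\geq0$. Suppose that $N_-(K^*)=\infty$. Eigenfunctions with nonzero eigenvalues are smooth. By Proposition~\ref{prop:normal}, there is an $L^2$-orthonormal sequence of smooth functions $g_j$ with
\begin{equation}\label{eq:gj}
 Q[\Lambda g_j]=\mathfrak t[g_j]+\ip{\mathcal Vg_j,g_j}<0,
 \qquad
 \mathfrak t[g]=\int_\Gamma T\nabla g\cdot\nabla\overline g\dd S\geq0 .
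\end{equation}
In particular $\mathfrak t[g_j]$ is bounded. Let $\mu$ be a defect measure and let $\nu$ be its projection to $\Gamma$, so that $\abs{g_j}^2\dd S\to\nu$ weakly.

Since $T\geq0$, the sequence $T\nabla g_j$ is bounded in $L^2$. Thus $\Lambda^{-2}\Box g_j$ is bounded in $H^1$, and $\ip{\Lambda^{-2}\Box g_j,g_j}\to0$. This says that $\int T\xi\cdot\xi\dd\mu=0$. Put $Z=\set{\kappa_2=0}$. Near $Z$, the unit principal direction $\tau$ belonging to $\kappa_2$ is smooth and defined up to sign. We have shown that $\mu$ is supported in $\set{(x,\xi):x\in Z,\ \xi\perp\tau}$. Also $T\geq\kappa_1\tau\otimes\tau$, so on a fixed neighborhood of $Z$,
\begin{equation}\label{eq:tau}
 \norm{\partial_\tau g_j}_{L^2}^2\leq C\mathfrak t[g_j].
\end{equation}

Let $Z'\subset Z$ be the set where the right side of~\eqref{eq:V} is nonzero. We claim that $\nu(Z')=0$. At $x_0\in Z'$, choose graph coordinates with $\tau=(0,1)$, and denote derivatives of $h$ by subscripts. Since $h_{22}\geq0$ and $h_{22}(0)=0$, we have $h_{122}(0)=h_{222}(0)=0$. The integral curve of $\tau$ through $x_0$ is $y(t)=(0,t)+O(t^2)$. Along it,
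\[
 h_{12}=O(t^2),\qquad
 h_{22}=\tfrac12h_{2222}(0)t^2+O(t^3),\qquad
 \det D^2h=\tfrac12\kappa_1(x_0)h_{2222}(0)t^2+O(t^3).
\]
So $t=0$ is an isolated zero of $\kappa_2$ on this curve. In a flow box with coordinates $(s,t)$ and $\tau=\partial_t$, each line $s=\text{const}$ therefore meets $Z'$ in a countable set. By~\eqref{eq:tau} and the one-dimensional Sobolev inequality, the functions $\sup_t\abs{g_j(s,t)}^2$ are bounded in $L^1(\dd s)$. A subsequence converges weakly to a finite measure $\nu_0$, and $\nu\leq C\,\nu_0\otimes\dd t$ in the box. Fubini's theorem proves the claim.

By~\eqref{eq:V}, it follows that $\ip{\mathcal Vg_j,g_j}\to0$. Then~\eqref{eq:gj} gives $\mathfrak t[g_j]\to0$, and~\eqref{eq:tau} gives $\partial_t\abs{g_j}^2\to0$ in $L^1$ in each flow box. The support of $\nu$ is therefore a nonempty compact subset of $Z$ that is invariant under the local flow of $\tau$. It contains a smooth unit-speed integral curve defined for all $t\in\R$.

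Along this curve, $\partial_tn=\kappa_2\tau=0$. The curve thus lies in one supporting plane of $\Omega$. The intersection of this plane with $\Gamma$ is compact and convex. It has empty interior in the plane because there are no planar points, so it is a point or a bounded segment. No such set contains a smooth unit-speed curve defined on all of $\R$. This contradiction completes the proof.
\end{proof}

\begin{remark}\label{rem:decay}
On any smooth convex surface, Proposition~\ref{prop:normal} gives $Q[\Lambda g]\geq-C\norm g_{L^2}^2$, while the total energy of $\Lambda g$ is $2\ip{\Lambda^3g,g}$. By min--max and the Weyl law for $\Lambda$, the $j$th negative eigenvalue of $K^*$ is $O(j^{-3/2})$. The Weyl law in~\cite{MR} gives $o(j^{-1/2})$.
\end{remark}

\section{Flat points of odd order}\label{sec:odd}

The function $\abs x^k+z$ is convex, and off the origin it is smooth with positive definite Hessian. Hence $\Gamma=\partial\Omega_k$ is smooth and has positive principal curvatures away from $0$. Over a small disk $D_R$, the surface near $0$ is $z=-h(y)$, where $h=(\abs y^2+h^2)^{k/2}$. By the implicit function theorem, $h=\abs y^k\Theta(\abs y^{2k-2})$ with $\Theta$ analytic and $\Theta(0)=1$. With $h_0=\abs y^k$, we thus have, for all $\alpha$,
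\begin{equation}\label{eq:h}
 \abs{\partial^\alpha h}\leq C_\alpha\abs y^{k-\abs\alpha},
 \qquad
 \abs{\partial^\alpha(h-h_0)}\leq C_\alpha\abs y^{k+2-\abs\alpha}.
\end{equation}
For even $k$, Proposition~\ref{prop:planar} gives $N_-(K^*)=\infty$. From now on, $k=2N+1$ with $N\geq2$.

\subsection{The model inequality}

Call $f\in C_c^\infty(\R^2\setminus\set0)$ \emph{moment-free} if $\int y^\alpha f\dd y=0$ for $\abs\alpha\leq N-2$. Then $\abs Df$ is bounded, and it is $O(\abs y^{-N-2})$ at infinity. We may therefore define
\[
 q_0[f]=\int\abs y^k\Bigl(\abs{\nabla f}^2-\abs[\big]{\abs Df}^2\Bigr)\dd y,
 \qquad
 \norm f_k^2=\int\abs y^{k-2}\abs f^2\dd y .
\]

\begin{lemma}\label{lem:mellin}
If $f$ is moment-free, then $q_0[f]\geq N\norm f_k^2$.
\end{lemma}

\begin{proof}
By separation of variables, it suffices to treat $f=\phi(r)e^{\ii m\theta}$ with $m\geq0$. Write $\abs Df=g(r)e^{\ii m\theta}$. The formula for the Fourier transform of $r^{-s}e^{\ii m\theta}$~\cite[Chapter~IV]{SW} gives, for $0<\re s<1$,
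\[
 \int_0^\infty g\,r^s\dd r=c_m(s)\int_0^\infty\phi\,r^{s-1}\dd r,
 \qquad
 c_m(s)=2\,\frac{\Gamma(\frac{m+1+s}2)\Gamma(\frac{m+2-s}2)}
 {\Gamma(\frac{m+s}2)\Gamma(\frac{m+1-s}2)} .
\]
In this proof $\Gamma$ is Euler's function. By the decay of $g$, the identity extends analytically to $0<\re s<N+1$. By the Mellin--Plancherel formula on $\re s=k/2$, it suffices to prove
\begin{equation}\label{eq:symbol}
 \abs{c_m(s)}^2\leq\abs s^2+m^2-N,\qquad s=N+\tfrac12+\ii t .
\end{equation}

For $j\in\mathbb Z$, put
\[
 a_j=2\,\abs[\bigg]{\frac{\Gamma(\frac34+\frac{j+\ii t}2)}{\Gamma(\frac14+\frac{j+\ii t}2)}}^2,
 \qquad A_j=j^2+t^2+\tfrac14 .
\]
Then $\abs{c_m(s)}^2=a_{m+N}a_{m-N}$ and $a_ja_{j\pm1}=A_j\pm j$. The recurrence implies $a_{-j}=a_j$. For $j\geq1$ it gives $a_{j+1}/a_{j-1}=(A_j+j)/(A_j-j)$, and
\[
 (A_j+j)^2A_{j-1}-(A_j-j)^2A_{j+1}=4j(t^2+\tfrac14)>0 .
\]
Hence $a_{j-1}^2/A_{j-1}<a_{j+1}^2/A_{j+1}$. By Stirling's formula, $a_j^2/A_j\to1$ as $j\to\infty$. So $a_j^2\leq A_j$ for every integer $j$, and
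\[
 \abs{c_m(s)}^2\leq\tfrac12(A_{m+N}+A_{m-N})=m^2+N^2+t^2+\tfrac14 .
\]
This is~\eqref{eq:symbol}.
\end{proof}

\subsection{Comparison with the surface}

To work with explicit kernels, we symmetrize $K$ by the hypersingular operator $W$, defined by
\[
 \ip{Wf,g}=\frac1{2\pi}\int_\Gamma\int_\Gamma
 \frac{(n\times\nabla f)(x')\cdot(n\times\nabla\overline g)(x)}{\abs{x-x'}}\dd S_{x'}\dd S_x .
\]
It is bounded from $H^{1/2}$ to $H^{-1/2}$ and nonnegative, its null space consists of the constants, and $WK=K^*W$. Off the diagonal, its integral kernel is $-(2\pi)^{-1}\partial_{n_x}\partial_{n_{x'}}\abs{x-x'}^{-1}$. See~\cite[Chapter~6]{Steinbach}. The form $q(f,g)=\ip{Kf,Wg}$ is thus Hermitian and continuous on $H^{1/2}(\Gamma)$. Since $KS=SK^*$, the operator $S$ maps eigenfunctions of $K^*$ to eigenfunctions of $K$. As $K1=1$, the form $q$ is negative definite on the span of those with negative eigenvalues. Hence
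\begin{equation}\label{eq:indq}
 N_-(K^*)\leq\ind q .
\end{equation}

We identify functions near $0\in\Gamma$ with functions of $y$, and we regard $Wf$ as a density with respect to $\dd y$. In these coordinates $K$ has the kernel
\begin{equation}\label{eq:kernel}
 \frac1{2\pi}\,\frac{h(y)-h(y')-\nabla h(y')\cdot(y-y')}
 {(\abs{y-y'}^2+(h(y)-h(y'))^2)^{3/2}},
\end{equation}
and, for functions supported in the chart,
\begin{equation}\label{eq:Wlocal}
 \ip{Wf,g}=\frac1{2\pi}\iint
 \frac{\nabla f(y')\cdot\nabla\overline g(y)+(\nabla h\wedge\nabla f)(y')\,(\nabla h\wedge\nabla\overline g)(y)}
 {(\abs{y-y'}^2+(h(y)-h(y'))^2)^{1/2}}\dd y'\dd y .
\end{equation}
For $h=0$, formula~\eqref{eq:Wlocal} defines $W_0=\abs D$. Let $K_0$ be the operator on $\R^2$ obtained from~\eqref{eq:kernel} by putting $h_0$ in the numerator and $\abs{y-y'}^3$ in the denominator. The kernels of $\abs D$ and $\abs D^{-1}$ are $-(2\pi)^{-1}\abs{y-y'}^{-3}$ and $(2\pi)^{-1}\abs{y-y'}^{-1}$, so
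\[
 K_0f=[\abs D,h_0]f+\abs D^{-1}\dv(f\nabla h_0)
 =-h_0\abs Df-\abs D^{-1}\dv(h_0\nabla f).
\]
It follows that $q_0(f,g)=\ip{K_0f,W_0g}$ for moment-free $f$ and $g$.

\begin{lemma}\label{lem:local}
There is $\delta>0$ such that $q[f]\geq\norm f_k^2$ for all moment-free $f$ supported in $D_\delta$.
\end{lemma}

\begin{proof}
An \emph{atom of scale $r$} is a moment-free function $a$ supported in $\set{r/2\leq\abs y\leq2r}$ with $\norm a_{L^2}\leq r$. We take $\delta\leq R/32$. All constants below are independent of $\delta$.

\emph{Decomposition.} We claim that if $\norm f_k=1$, then $f$ is a finite sum
\begin{equation}\label{eq:atoms}
 f=\sum_{r\leq2\delta}\lambda_ra_r,\qquad\abs{\lambda_r}\leq Cr^{-N-1/2},
\end{equation}
over dyadic $r$, where $a_r$ is an atom of scale $r$. A dyadic partition of unity gives $f=\sum f_r$, with $f_r$ supported in the required annulus and $\norm{f_r}_{L^2}\leq Cr^{1/2-N}$. For $\abs\alpha\leq N-2$, put $m_\alpha(r)=\sum_{\rho\geq r}\int y^\alpha f_\rho\dd y$. Then $\abs{m_\alpha(r)}\leq Cr^{\abs\alpha+3/2-N}$, because the exponent is negative. Also $m_\alpha(r)=0$ for $r>2\delta$ and for small $r$. Choose $\psi_\alpha\in C_c^\infty(\set{1/2<\abs y<1})$ dual to these monomials, and put
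\[
 \phi_r(y)=\sum_\alpha m_\alpha(r)r^{-\abs\alpha-2}\psi_\alpha(y/r).
\]
The functions $f_r-\phi_r+\phi_{2r}$ are moment-free, have the same support and norm bounds as $f_r$, and sum to $f$. This proves~\eqref{eq:atoms}.

\emph{Estimates away from an atom.} Let $a$ be an atom of scale $r\leq2\delta$. For $\abs y\geq4r$, subtract from each kernel its Taylor polynomial of degree $N-2$ at $y'=0$. The remainder involves at most $N$ derivatives of $h$ at $y'$. By~\eqref{eq:h},
\begin{equation}\label{eq:far}
 \abs{\partial^\alpha K_0a(y)}\leq C_\alpha r^{N+1}\abs y^{N-1-\abs\alpha},
 \qquad
 \abs{W_0a(y)}\leq Cr^{N+1}\abs y^{-N-2}.
\end{equation}
For $4r\leq\abs y\leq R$, the same bounds hold for $K-K_0$ and $W-W_0$ with an extra factor $\abs y^2$. On the rest of $\Gamma$, the functions $Wa$ and $Ka$ and all derivatives of $Ka$ are $O(r^{N+1})$.

\emph{Estimates near an atom.} We have
\begin{equation}\label{eq:near}
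 \norm{(K_0a)(r\,\cdot)}_{H^1(D_8)}\leq Cr^{2N},
 \qquad
 \norm{(W_0a)(r\,\cdot)}_{H^{-1}(D_8)}\leq Cr^{-1},
\end{equation}
and the same bounds hold for $K-K_0$ and $W-W_0$ with an extra factor $r^2$. Indeed, rescaling replaces $h$ by $h(r\,\cdot)/r=r^{2N}(h_0+O(r^2))$. This holds in $C^1(D_8)$, and with all derivatives outside $D_{1/8}$. On $D_{1/3}$, which is separated from the support of $a(r\,\cdot)$, the bounds follow directly from the kernels. On $D_8\setminus D_{1/4}$ we may cut off the graph functions near the origin and assume that they are smooth. By Taylor's formula, the kernels in~\eqref{eq:kernel} and~\eqref{eq:Wlocal} then have the form
\[
 \abs{y-y'}^{-1}F\Bigl(y,y',\frac{y-y'}{\abs{y-y'}}\Bigr)
\]
with $F$ smooth. They define pseudodifferential operators of order $-1$, whose local Sobolev norms are controlled by finitely many derivatives of $F$. These derivatives are $O(r^{2N})$ for $K_0$ and $O(1)$ for $W_0$, and they are smaller by a factor $r^2$ for the differences. The two gradients in~\eqref{eq:Wlocal} give a map from $L^2$ to $H^{-1}$, and rescaling $W$ contributes the factor $r^{-1}$. This proves the bounds.

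Since $N\geq2$, combining~\eqref{eq:far} and~\eqref{eq:near} gives, for $r\leq\rho\leq2\delta$,
\begin{equation}\label{eq:mid}
 \norm{(K_0a)(\rho\,\cdot)}_{H^1(D_8)}
 +\rho^{-2}\norm{((K-K_0)a)(\rho\,\cdot)}_{H^1(D_8)}
 \leq Cr^{N+1}\rho^{N-1}.
\end{equation}

\emph{Summation.} Let $a$ and $b$ be atoms of scales $r\leq\rho$. We estimate $\ip{Ka,Wb}-\ip{K_0a,W_0b}$ using a cutoff on the scale $\rho$ that equals $1$ on $D_{4\rho}$ and is supported in $D_{8\rho}$. By~\eqref{eq:near} and~\eqref{eq:mid}, the inner part is $O(r^{N+1}\rho^{N+2})$. By~\eqref{eq:far}, the integrand of the outer part is $O((r\rho)^{N+1}\abs y^{-1})$ in $D_R$. Outside the chart, each of the two pairings contributes $O((r\rho)^{N+1})$. Therefore
\[
 \abs{q(a,b)-q_0(a,b)}\leq C(r\rho)^{N+1}.
\]
Both forms are Hermitian, so this holds for $r>\rho$ as well. From~\eqref{eq:atoms} we obtain
\[
 \abs{q[f]-q_0[f]}\leq C\Bigl(\sum_{r\leq2\delta}r^{1/2}\Bigr)^2\leq C'\delta .
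\]
Lemma~\ref{lem:mellin} completes the proof once $C'\delta\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
By~\eqref{eq:indq}, it remains to show that $\ind q<\infty$. Let $\delta$ be as in Lemma~\ref{lem:local}. Choose smooth real cutoffs on $\Gamma$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ equals $1$ on $D_{\delta/2}$ and is supported in $D_\delta$. Let $\zeta$ be a further cutoff, equal to $1$ near $0$ and supported in $D_{\delta/64}$.

Suppose that $\ind q=\infty$. The space $C_c^\infty(\Gamma\setminus\set0)$ is dense in $H^{1/2}(\Gamma)$, so $q$ takes negative values on each of its subspaces of finite codimension. We can thus choose in it a sequence $f_j$, orthonormal in $L^2(\Gamma,\abs x^{k-2}\dd S)$, such that $q[f_j]<0$ and both $\chi_1f_j$ and $\zeta f_j$ are moment-free. Away from the origin, $f_j$ is weakly null in $L^2$.

Put $\mathfrak r[f]=q[f]-q[\chi_1f]-q[\chi_2f]$. Since $\chi_1=1$ on the support of $\zeta$,
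\begin{equation}\label{eq:ims}
 \mathfrak r[f_j]=\mathfrak r[(1-\zeta)f_j]+2\re\ip{K(\zeta f_j),Wg_j},
 \qquad g_j=(1-\chi_1)f_j .
\end{equation}
On functions supported in a fixed compact subset of $\Gamma\setminus\set0$, the form $q$ is given by a pseudodifferential operator of order zero, because the contribution of a neighborhood of $0$ to $\ip{Kf,Wg}$ has a smooth kernel. The principal symbols of $W$ and $K$ are $\abs\xi$ and $T\xi\cdot\xi/(2\abs\xi^3)$; see~\cite{MR}. Both are positive away from $0$. Commutators with cutoffs are compact, so the first term on the right of~\eqref{eq:ims} tends to zero. G\aa rding's inequality gives
\[
 q[\chi_2f_j]\geq c\norm{\chi_2f_j}_{L^2}^2-o(1).
\]

For the last term in~\eqref{eq:ims}, decompose $\zeta f_j$ as in~\eqref{eq:atoms}; the scales are at most $\delta/32$. Summing the estimates for atoms shows that $K(\zeta f_j)$ is bounded in $L^2(\Gamma)$, and bounded with all derivatives outside $D_{\delta/8}$. Let $\psi$ be a cutoff equal to $1$ on $D_{\delta/4}$ and supported in $D_{\delta/3}$. The functions $g_j$ are weakly null and vanish on $D_{\delta/2}$, so $\psi Wg_j\to0$ in $L^2$. Moreover, $W((1-\psi)K(\zeta f_j))$ is bounded in $H^1$ outside $D_{\delta/3}$, so its pairing with $g_j$ tends to zero. Hence $\mathfrak r[f_j]\to0$.

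Lemma~\ref{lem:local} now gives
\[
 q[f_j]\geq\norm{\chi_1f_j}_k^2+c\norm{\chi_2f_j}_{L^2}^2-o(1)\geq c'-o(1)
\]
with $c'>0$. This contradicts $q[f_j]<0$.
\end{proof}

\end{document}
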